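\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{times}

\title{Hurewicz tests for all potential Wadge classes\\ and uniformization in the plane.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Pw}{{\cal P}(\omega)}
\newcommand{\body}{\lceil T\rceil}
\newcommand{\bP}{{\bf\Pi}}
\newcommand{\bS}{{\bf\Sigma}}
\newcommand{\pot}{\mbox{\rm pot}}
\newcommand{\dom}{\mbox{\rm dom}}
\newcommand{\cO}{{\cal O}}
\newenvironment{pf}{\noindent{\bf Proof.}\ }{$\hfill\square$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\begin{document}

\maketitle

\noindent{\footnotesize{\bf Abstract.} Lecomte found a Hurewicz test for each potential Wadge class of Borel sets. Under determinacy we obtain a test for every Wadge class, Borel or not, valid for arbitrary subsets of the plane. The finer topologies are then allowed to have well-orderable bases. All the tests come from a single dichotomy on continuous uniformization over a product, which is a theorem of ZFC for Borel relations. It is proved by interleaving two Banach-Mazur games.}\bigskip\smallskip

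\noindent{\bf\Large 0 Introduction.}\bigskip

A subset of a product $X\times Y$ is potentially in a Wadge class $\Gamma$ if it can be put in $\Gamma$ by refining the topologies of the two factors. The study of this notion, which is due to Louveau, was taken up in [L1]. Its central problem is of Hurewicz type: find a fixed example which is present in every set that is not potentially in $\Gamma$. Partial answers for the smallest classes appear in [L1], together with uniformization theorems on comeager sets. Lecomte later solved the problem for the Baire classes [L2], and then for all Wadge classes of Borel sets and all pairs of analytic sets [L3]. That proof follows the Louveau-Saint Raymond description of the Borel Wadge classes, and uses effective descriptive set theory and a representation theorem of Debs and Saint Raymond.\bigskip

On the line, the corresponding statement is Wadge's lemma. Under determinacy it holds for all sets and all classes, and its proof needs no description of the classes. In the plane, the results we know of for arbitrary sets concern the first level: Woodin's extension of Silver's theorem, Hjorth's extension of the Glimm-Effros dichotomy (see [Hj] and [CK]), and the extension of the ${\mathbb G}_0$ dichotomy of [KST] announced by Caicedo and Ketchersid. So one may ask whether the plane has a Wadge lemma for the whole hierarchy.\bigskip

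We show that it does. Assume ${\rm AD}^+$ and DC, which hold in $L({\mathbb R})$ if AD does. To every Wadge class $\Gamma$ we attach an explicit pair $({\mathbb S}_0,{\mathbb S}_1)$ of subsets of $2^\omega\times2^\omega$ such that, for every $A\subseteq X\times Y$, exactly one of the following holds (Theorem 5.2).\smallskip

- There are finer topologies on $X$ and $Y$, with well-orderable bases, such that $A$ is in $\Gamma$ on every second countable subspace of the new product.\smallskip

- There are continuous $f$, $g$ such that $f\times g$ sends ${\mathbb S}_0$ into $A$ and ${\mathbb S}_1$ into its complement.\smallskip

\noindent As in the theorems of Woodin and Hjorth, ordinals cannot be avoided in the first alternative. For Borel sets and non self-dual Borel classes, it is equivalent to the classical notion. For $\Gamma=\bP^0_\xi$ we also give it a global form: $A$ is built from rectangles by $\xi$ alternations of well-ordered unions and intersections (Theorem 6.2).\bigskip

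Wadge classes play no role in the proof. We consider an arbitrary relation between points of the plane and points of a second countable $T_0$ space. Either it can be uniformized continuously after a refinement of the factors, or it fails along one compact acyclic graph, which is the same for all relations (Theorem 4.3). There is also a version in terms of partial uniformization on products of comeager sets (Theorem 3.4). That version only needs the determinacy of games as complex as the relation. So it holds in ZFC for Borel relations, and under projective determinacy for projective ones.\bigskip

The main new tool is a game made of two Banach-Mazur games, one in each factor, whose rounds alternate. A strategy for the second player gives a uniformization. A strategy for the first player can be run simultaneously on all the edges of a finite tree, and this gives the reduction.\bigskip

Several ingredients come from earlier work. The graph of Section 2 is a variant of the one in [L2] and [L3], and Lemma 2.1 is modelled on Lemma 2.4 of [L3]. The one-variable analogue of our uniformization dichotomy is due to Brattka [B]. The passage through the models $L[S,d]$ and Martin's measure is the method of Woodin and Hjorth. The hulls of Section 6 imitate the closures for Louveau's topologies [Lo].

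\section{$\!\!\!\!\!\!$ Notation and background.}\indent

We work in ZF+DC, and refer to [K] and [Mo] for descriptive set theory. The letters $X$, $Y$ denote Polish spaces. A set $C$ \emph{separates} $A_0$ from $A_1$ if $A_0\subseteq C$ and $C\cap A_1=\emptyset$.\bigskip

The set $\Pw$ carries the Scott topology: a map $h:Z\rightarrow\Pw$ is continuous if each set $\{z\mid n\in h(z)\}$ is open. Every second countable $T_0$ space embeds in $\Pw$. In particular we view $\omega^\omega$ as a subspace, identifying $b$ with $\{\langle n,b(n)\rangle\mid n\in\omega\}$. The words Borel and projective refer to the usual identification of $\Pw$ with $2^\omega$.

\begin{defi} Let $B\subseteq\Lambda\subseteq\Pw$. The \emph{class} $\Gamma$ presented by $(\Lambda,B)$ assigns to each topological space $Z$ the family
$\Gamma(Z):=\{h^{-1}(B)\mid h:Z\rightarrow\Lambda\mbox{ continuous}\}$.\end{defi}

The Wadge classes, self-dual or not, are the classes with $\Lambda=\omega^\omega$. The ambiguous part $\Gamma\cap\check\Gamma$ of a Wadge class is also a class: take for $\Lambda$ the set of pairs $(b,b')$ with exactly one coordinate in $B$. The classes with $\Lambda=\Pw$ are those given by a Hausdorff operation on open sets.

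\begin{fact} Assume AD.\smallskip

\noindent (a) Every well-orderable set of reals is countable. In a Polish space, every set has the Baire property, and every well-ordered union of meager sets is meager. Every relation with nonempty sections between Polish spaces has a continuous uniformization on a dense $G_\delta$.\smallskip

\noindent (b) (Martin) The cones generate a countably complete ultrafilter on the Turing degrees.\smallskip

\noindent (c) [Ha] If $\xi<\omega_1$, every well-orderable family of $\bP^0_\xi$ subsets of a Polish space is countable.\end{fact}

Let $S$ be a set of ordinals. A set $A\subseteq(2^\omega)^j$ is \emph{$\infty$-Borel with code $S$} if, for some formula $\varphi$, we have $z\in A\Leftrightarrow L[S,z]\models\varphi(S,z)$. The only part of ${\rm AD}^+$ that we use is
$$\mbox{(H)\qquad AD holds, and every set of reals is $\infty$-Borel.}$$

Fix $S$. For a Turing degree $d$, put $M_d:=L[S,x]$, where $x\in d$. Let $\cO^j_d$ be the Boolean algebra of the subsets of $(2^\omega\cap M_d)^j$ which are ordinal definable from $S$ in $M_d$. It has a canonical well-ordering. The next statement is the usual form of Vop\v enka's theorem in this context (see [Hj, Theorem 2.4] or [CJ, Section 2]).

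\begin{fact} Assume AD. The algebra $\cO^j_d$ is countable, and there is a sequence $({\cal D}_n)$ of dense open subsets of $\cO^j_d\setminus\{\emptyset\}$ with the following property. Every filter $\cal F$ meeting all the ${\cal D}_n$ converges to a point $z$ of $(2^\omega)^j$, and $z\in A$ whenever $A$ is $\infty$-Borel with code $S$ and $A\cap M_d\in{\cal F}$.\end{fact}

Here $({\cal D}_n)$ lists the dense open sets which are ordinal definable from $S$ in $M_d$. There are countably many of them, by repeated use of the first assertion of 1.2.(a).

\section{$\!\!\!\!\!\!$ A labelled acyclic graph.}\indent

We define sets $T_l\subseteq2^l\times2^l$, pairs $(s_l,t_l)\in T_l$ and integers $n_l$, with $T_0:=\{(\emptyset,\emptyset)\}$ and
$$T_{l+1}:=\{(si,ti)\mid(s,t)\in T_l,\ i\in2\}\cup\{(s_l0,t_l1)\}.$$
Let $(u_l,v_l,n_l)_{l\in\omega}$ list each element of $2^{<\omega}\times2^{<\omega}\times\omega$ infinitely often. If $(u_l,v_l)\in T_m$ for some $m\leq l$, put $(s_l,t_l):=(u_l0^{l-m},v_l0^{l-m})$. Otherwise put $(s_l,t_l):=(0^l,0^l)$. Then
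$$(*)\qquad\forall(s,t)\in T_m\ \ \forall n\ \ \exists l\geq m\ \ \ (s_l,t_l)=(s0^{l-m},t0^{l-m})\mbox{ and }n_l=n.$$
Let $T:=\bigcup_lT_l$, and let $\body\subseteq2^\omega\times2^\omega$ be its set of branches. It is compact and contains the diagonal. The \emph{label} of $(\alpha,\beta)\in\body$ is
$$\lambda(\alpha,\beta):=\{n_l\mid\alpha(l)\not=\beta(l)\}.$$
The map $\lambda:\body\rightarrow\Pw$ is continuous. We define $\lambda(s,t)$ for $(s,t)\in T$ by the same formula. By $(*)$, every $(s,t)\in T$ has, for each $n$, a proper extension in $T$ with label $\lambda(s,t)\cup\{n\}$. Passing to the first such extension will be called \emph{adding $n$}.\bigskip

Let ${\cal T}_l$ be the graph on $2\times2^l$ in which each $(s,t)\in T_l$ is an edge joining $(0,s)$ and $(1,t)$. We say that the vertex $(\varepsilon,s)$ is on \emph{side} $\varepsilon$. The graph ${\cal T}_{l+1}$ consists of two disjoint copies of ${\cal T}_l$, numbered by the last digit, and of one new edge from $(0,s_l0)$ to $(1,t_l1)$. By induction, ${\cal T}_l$ is connected and acyclic.

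\begin{lem} (a) Let $G$, $H$ be dense $G_\delta$ subsets of $2^\omega$, and let $h:G\times H\rightarrow\Pw$ be continuous. Then there is $(\alpha,\beta)\in\body\cap(G\times H)$ with $\lambda(\alpha,\beta)=h(\alpha,\beta)$.\smallskip

\noindent (b) There is a continuous $k:\omega^\omega\rightarrow\body$ with $\lambda(k(b))=b$ for all $b$.\end{lem}

\begin{pf} (a) Write $G=\bigcap_jG_j$ and $H=\bigcap_jH_j$, with $G_j$, $H_j$ dense open. Choose open sets $U_n\subseteq2^\omega\times2^\omega$ whose traces on $G\times H$ are the sets $\{z\mid n\in h(z)\}$. Let $(m_j)$ list each integer infinitely often.

We build an increasing sequence in $T$. At stage $j$, we first append the same nonempty word to both coordinates, so as to get $(s,t)\in T$ with $N_s\subseteq G_j$ and $N_t\subseteq H_j$. This does not change the label. Then we add $m_j$ if $N_s\times N_t\subseteq U_{m_j}$.

The limit $(\alpha,\beta)$ is in $\body\cap(G\times H)$. If $n$ is added at some stage, then $(\alpha,\beta)\in U_n$. Conversely, if $(\alpha,\beta)\in U_n$, then $n$ is added at every large enough stage $j$ with $m_j=n$.\smallskip

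\noindent (b) Starting from $(\emptyset,\emptyset)$, add successively $\langle0,b(0)\rangle$, $\langle1,b(1)\rangle$, and so on.\end{pf}

\section{$\!\!\!\!\!\!$ Partial uniformization over a product.}\indent

Let $P\subseteq X\times Y\times\Pw$. A \emph{uniformization} of $P$ on $Z\subseteq X\times Y$ is a map $h:Z\rightarrow\Pw$ whose graph is contained in $P$.

\begin{defi} (a) $P$ is \emph{generically uniformizable} if, for all Polish spaces $X'$, $Y'$ and all continuous $u:X'\rightarrow X$, $v:Y'\rightarrow Y$, there are dense $G_\delta$ sets $G\subseteq X'$, $H\subseteq Y'$ and a continuous $h:G\times H\rightarrow\Pw$ such that $(u(x),v(y),h(x,y))\in P$ for all $(x,y)\in G\times H$.\smallskip

\noindent (b) $P$ is \emph{refuted} if there are continuous $f:2^\omega\rightarrow X$, $g:2^\omega\rightarrow Y$ such that
$$\forall(\alpha,\beta)\in\body\qquad(f(\alpha),g(\beta),\lambda(\alpha,\beta))\notin P.$$\end{defi}

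We now describe the game. Let $X_0$, $X_1$ be nonempty Polish spaces with fixed complete metrics, and $P\subseteq X_0\times X_1\times\Pw$. For $\varepsilon\in2$, let ${\cal V}_\varepsilon$ be any family of nonempty subsets of $X_\varepsilon$. Put $W_{-2}:=X_0$ and $W_{-1}:=X_1$. Round $n$ of the game $J(P,{\cal V}_0,{\cal V}_1)$ takes place on the side $\varepsilon\equiv n$ (mod 2).\smallskip

- Player I plays $V_n\in{\cal V}_\varepsilon$, of diameter at most $2^{-n}$, with $V_n\subseteq W_{n-2}$.\smallskip

- Player II answers with $W_n\in{\cal V}_\varepsilon$ such that $W_n\subseteq V_n$, and with a finite set $F_n\subseteq\omega$.\smallskip

\noindent The \emph{outcome} is $(x_0,x_1,\bigcup_nF_n)$, where $\{x_\varepsilon\}=\bigcap_m\overline{V_{2m+\varepsilon}}$. Player II wins if the outcome is in $P$. A strategy must provide a legal move at each position consistent with it.\bigskip

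In the Banach-Mazur game on the product, Player II would shrink both sides at once. Here Player I may react between the two, and so he can, for example, keep the outcome on the diagonal.

\begin{lem} Suppose that each ${\cal V}_\varepsilon$ is a countable basis of $X_\varepsilon$, and that Player II has a winning strategy. Then $P$ has a continuous uniformization on a product of two dense $G_\delta$ sets.\end{lem}

\begin{pf} We follow the classical analysis of the Banach-Mazur game. Let $p$ be a position consistent with the strategy, in which $n$ rounds have been completed. Choose a maximal family of moves of Player I at $p$ whose answers $W_n$ are pairwise disjoint, and call the resulting positions the successors of $p$. By maximality, the union $E_p$ of these answers is dense in the open set $W_{n-2}$ of $p$. So $N_p:=\overline{W_{n-2}\setminus E_p}$ is nowhere dense.

Starting from the empty position and taking successors, we get a countable tree of positions. Let $G_\varepsilon$ be the complement in $X_\varepsilon$ of the union of the sets $N_p$, for $p$ in this tree with $n\equiv\varepsilon$ (mod 2).

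If $(x_0,x_1)\in G_0\times G_1$, there is a unique run through the tree such that $x_\varepsilon\in W_{2m+\varepsilon}$ for all $m$ and $\varepsilon$. Its outcome has the form $(x_0,x_1,h(x_0,x_1))$, and is in $P$. Each initial segment of this run is a locally constant function of $(x_0,x_1)$, so $h$ is continuous.\end{pf}

The next lemma is the heart of the paper. Note that it assumes nothing about the families ${\cal V}_\varepsilon$.

\begin{lem} If Player I has a winning strategy in $J(P,{\cal V}_0,{\cal V}_1)$, then $P$ is refuted.\end{lem}

\begin{pf} In this proof, all positions are consistent with the strategy and end with a move of Player I. Let $r$ be a vertex of ${\cal T}_l$. A \emph{state on ${\cal T}_l$ with root $r$} assigns a set $U_v\in{\cal V}_\varepsilon$ to each vertex $v$ on side $\varepsilon$, and a position $p_e$ to each edge $e$, subject to the following condition.
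\begin{quote}
$(\dagger)$ Let $v$ be the endpoint of $e$ nearer to $r$, let $w$ be the other one, and let $V_n$ be the last move of $p_e$. Then $v$ is on the side of round $n$, $U_v\subseteq V_n$, and $U_w$ is equal to the set $W_{n-1}$ of $p_e$.
\end{quote}
We use two operations on states.\bigskip

\noindent{\bf Crossing an edge.} Let $e$ join the root $r$ to a vertex $w$, and let $F\subseteq\omega$ be finite. By $(\dagger)$, $(W_n,F_n):=(U_r,F)$ is a legal move of Player II after $p_e$. The strategy answers with some $V_{n+1}\subseteq W_{n-1}=U_w$. We append these two moves to $p_e$, and we replace $U_w$ with $V_{n+1}$.

The result is a state with root $w$. Indeed, $(\dagger)$ holds for $e$ by construction. For every other edge the nearer endpoint is unchanged, since ${\cal T}_l$ is a tree. The only set which has changed is $U_w$. It has decreased, and $w$ is the nearer endpoint of every edge containing it.\bigskip

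\noindent{\bf Doubling.} Let $\Sigma$ be a state on ${\cal T}_l$ with root $(0,s_l)$. Crossing the edge $(s_l,t_l)$ with $F=\emptyset$ gives a state $\Sigma'$ with root $(1,t_l)$. On ${\cal T}_{l+1}$, we put the data of $\Sigma$ on copy 0 and the data of $\Sigma'$ on copy 1. To the new edge we give the position of $(s_l,t_l)$ in $\Sigma'$.

This is a state with root $(1,t_l1)$. Condition $(\dagger)$ is clear in copy 1. It holds in copy 0 because every path from this copy to the root goes through $(0,s_l0)$. Finally, $(0,s_l)$ carries the same set in $\Sigma$ and in $\Sigma'$. So the new edge and its endpoints carry the same data as $(s_l,t_l)$ and its endpoints in $\Sigma'$, and $(\dagger)$ holds for it too.\bigskip

We now build states $\Sigma_l$ on ${\cal T}_l$ with root $(0,s_l)$. Let $V_0$ be the first move of the strategy, and $V_1$ its answer to $(V_0,\emptyset)$. This position, with $U_{(0,\emptyset)}:=V_0$ and $U_{(1,\emptyset)}:=V_1$, is a state on ${\cal T}_0$ with root $(1,\emptyset)$. Crossing the edge with $F=\emptyset$ gives $\Sigma_0$.

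Given $\Sigma_l$, we double it, and we cross the new edge with $F=\{n_l\}$. Then, always with $F=\emptyset$, we move the root along a walk which uses every edge of ${\cal T}_{l+1}$ and ends at $(0,s_{l+1})$. This gives $\Sigma_{l+1}$.\bigskip

From now on, $U_{(\varepsilon,s)}$ and $p_{(s,t)}$ denote the data of $\Sigma_{|s|}$. By induction on $l$ we have:\smallskip

(1) $U_{(\varepsilon,si)}\subseteq U_{(\varepsilon,s)}$.\smallskip

(2) If $(s,t)\in T_{l+1}$, then $p_{(s,t)}$ properly extends $p_{(s|l,t|l)}$.\smallskip

(3) The union of the sets $F_n$ played in $p_{(s,t)}$ is $\lambda(s,t)$.\smallskip

\noindent By (2), the last move of each position of $\Sigma_l$ has index $n>l$. Every vertex lies on an edge, so by $(\dagger)$ the sets of $\Sigma_l$ have diameter at most $2^{-l}$. Thus the formula
$$\{f_\varepsilon(\alpha)\}:=\bigcap_l\overline{U_{(\varepsilon,\alpha|l)}}$$
defines continuous maps $f_\varepsilon:2^\omega\rightarrow X_\varepsilon$.

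Let $(\alpha,\beta)\in\body$. By (2), the positions $p_{(\alpha|l,\beta|l)}$ form a run consistent with the strategy. By $(\dagger)$, the sets $U_{(0,\alpha|l)}$ and $U_{(1,\beta|l)}$ are contained in moves of Player I of index at least $l$ in this run. With (3), this shows that the outcome is $(f_0(\alpha),f_1(\beta),\lambda(\alpha,\beta))$. As Player I wins the run, this triple is not in $P$.\end{pf}

\begin{thm} Let $P\subseteq X\times Y\times\Pw$. Assume that $P$ is Borel, or that $P$ is projective and projective determinacy holds, or that AD holds. Then exactly one of the following holds:\smallskip

\noindent (a) $P$ is generically uniformizable.\smallskip

\noindent (b) $P$ is refuted.\end{thm}

\begin{pf} Suppose that $f$, $g$ witness (b) and that (a) holds. Apply (a) with $u:=f$ and $v:=g$, and then Lemma 2.1.(a). We get $(\alpha,\beta)\in\body$ with $(f(\alpha),g(\beta),\lambda(\alpha,\beta))\in P$, which is absurd.

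Suppose now that (a) fails for $u:X'\rightarrow X$ and $v:Y'\rightarrow Y$. Put
$$P':=\{(x,y,a)\mid(u(x),v(y),a)\in P\},$$
and consider the game for $P'$ with countable bases of $X'$ and $Y'$. It is played on a countable pruned tree, and its payoff set is the preimage of $P$ under a Borel map. So it is determined. By Lemma 3.2, Player II has no winning strategy. By Lemma 3.3, $P'$ is refuted by some $f$, $g$. Then $u\circ f$ and $v\circ g$ refute $P$.\end{pf}

\section{$\!\!\!\!\!\!$ Refining the topologies.}\indent

In Definition 3.1.(a), the comeager sets depend on $u$ and $v$. We now show that one pair of topologies accounts for all of them.

\begin{lem} Assume AD. Let $\sigma$ be a topology on $X$ with a well-orderable basis, $X'$ a Polish space and $u:X'\rightarrow X$. Then there is a dense $G_\delta$ set $G\subseteq X'$ such that $u:G\rightarrow(X,\sigma)$ is continuous and $(u[G],\sigma)$ is second countable.\end{lem}

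\begin{pf} For $V$ in the basis, let $O_V$ be the largest open set in which $u^{-1}(V)$ is comeager. By 1.2.(a), some dense $G_\delta$ set $G$ misses all the sets $u^{-1}(V)\Delta O_V$. This gives the continuity. The sets $O_V$ form a well-orderable family of open sets, and such a family is countable. Finally, $V\cap u[G]=u[O_V\cap G]$.\end{pf}

\begin{rem} When $P$ is not refuted, we can pass to the case $X=Y=2^\omega$.\end{rem}

Indeed, refine the topologies of $X$ and $Y$ into zero-dimensional Polish ones, and view the new spaces as subspaces of $2^\omega$. Let $P^*$ consist of $P$ and of all the triples $(x,y,a)$ with $(x,y)\notin X\times Y$. As $\body$ contains the diagonal, maps refuting $P^*$ would take their values in $X$ and $Y$, and would refute $P$. So $P^*$ is not refuted.\bigskip

Assume AD and fix a set of ordinals $S$. If $O_d\in\cO^j_d$ for all $d$ in a cone, we put
$$\lim_dO_d:=\{z\in(2^\omega)^j\mid z\in O_d\mbox{ for all $d$ in some cone}\}.$$
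By 1.2.(b), these limits form a Boolean algebra ${\cal B}^j_S$, which contains the clopen sets. Using the canonical well-orderings of the algebras $\cO^j_d$, we see that ${\cal B}^j_S$ is an image of the ultrapower of $\omega_1$ by Martin's measure. This ultrapower is well-ordered, by DC and countable completeness. So ${\cal B}^j_S$ is well-orderable. We denote by $\sigma_S$ the topology on $2^\omega$ with basis ${\cal B}^1_S$.

\begin{thm} Assume (H), and let $P\subseteq X\times Y\times\Pw$. Then exactly one of the following holds:\smallskip

\noindent (a) There are finer topologies $\sigma$ on $X$ and $\tau$ on $Y$, with well-orderable bases, such that $P$ has a continuous uniformization on every second countable subspace of $(X,\sigma)\times(Y,\tau)$.\smallskip

\noindent (b) $P$ is refuted.\smallskip

\noindent In (a), the bases can be taken to consist of clopen sets.\end{thm}

\begin{pf} By Lemma 4.1, (a) implies that $P$ is generically uniformizable. So (a) excludes (b), by Theorem 3.4.

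Suppose that $P$ is not refuted. By Remark 4.2 we may assume that $X=Y=2^\omega$, since (a) for $P^*$ gives (a) for $P$ by restriction. Let $C$ be the Cantor space of the subsets of $\omega\times\omega$, and let $Q\subseteq C$ be the countable set of the finite ones. The map $\dom:C\rightarrow\Pw$, defined by $\dom(\gamma):=\{n\mid\exists m\ (n,m)\in\gamma\}$, is continuous. Put
$${\cal K}:=\{k:C\rightarrow2^\omega\times2^\omega\mbox{ continuous}\mid\forall\gamma\in C\ \ (k(\gamma),\dom(\gamma))\notin P\}.$$
We write $k=(k^0,k^1)$. We identify $k$ with the real coding the set of pairs $(N,N')$ of basic clopen sets such that $k[N]\subseteq N'$. By (H), $\cal K$ is $\infty$-Borel with some code $S$. We show that $\sigma=\tau:=\sigma_S$ works. Towards a contradiction, let $Z$ be a second countable subspace of $(2^\omega,\sigma_S)^2$ on which $P$ has no continuous uniformization.\bigskip

\noindent{\bf First step.} \emph{Some $k\in{\cal K}$ is continuous into $(2^\omega,\sigma_S)^2$.}\bigskip

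The space $Z$ is Hausdorff, zero-dimensional and second countable, so there is an embedding $\iota:Z\rightarrow2^\omega$. Consider the game in which Player I builds $z\in2^\omega$ and Player II builds $\gamma\in C$, one digit at a time. Player I wins if $z\in\iota[Z]$ and $(\iota^{-1}(z),\dom(\gamma))\notin P$. A winning strategy for Player II would give a continuous uniformization on $Z$. So Player I has a winning strategy, and it gives a continuous $k:C\rightarrow Z$ which is in $\cal K$.\bigskip

Let $K_d$ be the set of $k\in{\cal K}\cap M_d$ such that $k^0|Q$ and $k^1|Q$ are continuous for the topology on $2^\omega\cap M_d$ generated by $\cO^1_d$. This set is definable from $S$ in $M_d$, so $K_d\in\cO^1_d$.\bigskip

\noindent{\bf Second step.} \emph{Some $K_d$ is nonempty.}\bigskip

Take $k$ as in the first step. It is in $M_d$ on a cone. Suppose that it is in no $K_d$. By countable completeness, there are $\varepsilon\in2$ and $q\in Q$ such that, on a cone, some $O_d\in\cO^1_d$ satisfies
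$$k^\varepsilon(q)\in O_d\quad\mbox{and}\quad q\in\overline{\{q'\in Q\mid k^\varepsilon(q')\notin O_d\}}.$$
Take the least such $O_d$, and put $O:=\lim_dO_d$. As $Q$ is countable, on a cone we have, simultaneously for all $q'\in Q$,
$$k^\varepsilon(q')\in O_d\Leftrightarrow k^\varepsilon(q')\in O.$$
So $(k^\varepsilon)^{-1}(O)$ contains $q$ and is not a neighborhood of $q$. This contradicts the choice of $k$, since $O$ is $\sigma_S$-open.\bigskip

\noindent{\bf Third step.} \emph{If $K_d\not=\emptyset$ and ${\cal V}:=\cO^1_d\setminus\{\emptyset\}$, then Player I wins $J(P,{\cal V},{\cal V})$.}\bigskip

Let $({\cal D}_n)$ be given by Fact 1.3. Before round $n$, let $R_n$ be the rectangle whose sides are $W_{n-2}$ and $W_{n-1}$, each in its own factor. Player I maintains $O_n\in{\cal V}$ and $q_n\in Q$ such that
$$O_n\subseteq K_d,\qquad\dom(q_n)=\bigcup_{m<n}F_m,\qquad k(q_n)\in R_n\mbox{ for all }k\in O_n.$$
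He starts with $O_0:=K_d$ and $q_0:=\emptyset$. All his choices are made in fixed countable sets, so the following describes a strategy.

Let $\varepsilon$ be the side of round $n$. Player I chooses $O'_n\subseteq O_n$ in ${\cal D}_n$, small enough for
$$V_n:=\{k^\varepsilon(q_n)\mid k\in O'_n\}$$
to have diameter at most $2^{-n}$. This set is in $\cal V$ and is contained in $W_{n-2}$, and he plays it.

Let $(W_n,F_n)$ be the answer. As $\emptyset\not=W_n\subseteq V_n$, some $k\in O'_n$ satisfies $k(q_n)\in R_{n+1}$. The sets $q_n\cup(F_n\times\{m\})$ tend to $q_n$ in $Q$ when $m$ tends to infinity. Since $k\in K_d$, one of them, which we call $q_{n+1}$, satisfies $k(q_{n+1})\in R_{n+1}$. So
$$O_{n+1}:=\{k'\in O'_n\mid k'(q_{n+1})\in R_{n+1}\}$$
is in $\cal V$, and the conditions are maintained.

Consider a complete run. The sets $O_n$ generate a filter which meets every ${\cal D}_n$ and contains ${\cal K}\cap M_d$. By Fact 1.3 it converges to the code of some $k_\infty\in{\cal K}$. The increasing sequence $(q_n)$ converges to its union $\gamma$, and $\dom(\gamma)=\bigcup_nF_n$.

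Pick $k_n\in O_n$. If $N'$ is a basic neighborhood of $k_\infty(\gamma)$, there is a basic neighborhood $N$ of $\gamma$ with $k_\infty[N]\subseteq N'$. For large $n$ we have $k_n[N]\subseteq N'$ and $q_n\in N$. Thus $k_n(q_n)$ tends to $k_\infty(\gamma)$. As $k_n(q_n)\in R_n$, the outcome of the run is $(k_\infty(\gamma),\dom(\gamma))$, which is not in $P$.\bigskip

By the last two steps and Lemma 3.3, $P$ is refuted. This is the desired contradiction.\end{pf}

\begin{rem} In 4.3.(a), one cannot ask for a uniformization on the whole product.\end{rem}

Indeed, suppose that $V=L({\mathbb R})$, and let $P(x,y,a)$ say that $a$ is not ordinal definable from $x$. By 1.2.(a), $P$ is generically uniformizable. But it has no uniformization at all. Such a map $h$ would be ordinal definable from some real $x$, and then so would be $h(x,x)$.

\section{$\!\!\!\!\!\!$ Hurewicz tests for all Wadge classes.}\indent

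Let $\Gamma$ be the class presented by $(\Lambda,B)$, and let $A_0$, $A_1$ be disjoint subsets of $X\times Y$.

\begin{defi} (a) The \emph{test} of $\Gamma$ is the pair ${\mathbb S}_0:=\lambda^{-1}(\Lambda\setminus B)$, ${\mathbb S}_1:=\lambda^{-1}(B)$ of subsets of $\body$. It \emph{reduces} to $(A_0,A_1)$ if there are continuous $f:2^\omega\rightarrow X$, $g:2^\omega\rightarrow Y$ with ${\mathbb S}_i\subseteq(f\times g)^{-1}(A_i)$ for $i\in2$.\smallskip

\noindent (b) The pair $(A_0,A_1)$ is \emph{generically $\Gamma$-separable} if, for all $u$, $v$ as in 3.1.(a), there are dense $G_\delta$ sets $G$, $H$ such that a set in $\Gamma(G\times H)$ separates the trace of $(u\times v)^{-1}(A_0)$ from that of $(u\times v)^{-1}(A_1)$. A set $A$ is \emph{generically in $\Gamma$} if this holds for $A$ and its complement.\end{defi}

Shrinking $G$ and $H$, we may take them zero-dimensional. So (b) only depends on the values of $\Gamma$ on zero-dimensional Polish spaces.

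\begin{thm} Assume (H). Let $\Gamma$ be any Wadge class, or more generally any class, and let $A_0$, $A_1$ be any disjoint subsets of $X\times Y$. The following are equivalent:\smallskip

\noindent (i) There are finer topologies $\sigma$ on $X$ and $\tau$ on $Y$, with well-orderable bases, such that for every second countable subspace $Z$ of $(X,\sigma)\times(Y,\tau)$, a set in $\Gamma(Z)$ separates $A_0\cap Z$ from $A_1\cap Z$.\smallskip

\noindent (ii) The pair $(A_0,A_1)$ is generically $\Gamma$-separable.\smallskip

\noindent (iii) The test of $\Gamma$ does not reduce to $(A_0,A_1)$.\smallskip

\noindent The equivalence of (ii) and (iii) only needs AD. It only needs projective determinacy if $A_0$, $A_1$, $\Lambda$, $B$ are projective, and no hypothesis if they are Borel.\end{thm}

\begin{pf} Let $P$ be the set of triples $(x,y,a)$ such that
$$a\in\Lambda,\qquad(x,y)\in A_0\Rightarrow a\in B,\qquad(x,y)\in A_1\Rightarrow a\notin B.$$
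A map $h$ uniformizes $P$ on $Z$ exactly when it takes its values in $\Lambda$ and $h^{-1}(B)$ separates $A_0\cap Z$ from $A_1\cap Z$. So (i) is 4.3.(a), and (ii) is 3.4.(a).

The condition $(x,y,a)\notin P$ means $(x,y)\in A_0$ if $a\in\Lambda\setminus B$, and $(x,y)\in A_1$ if $a\in B$. It always holds if $a\notin\Lambda$. So $P$ is refuted exactly when the test reduces to $(A_0,A_1)$. It remains to apply Theorems 3.4 and 4.3.\end{pf}

Countable bases do not suffice in (i), even for co-analytic sets. The set of pairs of codes for the same countable ordinal becomes open when the $\aleph_1$ sets of codes are made open. But it is not a countable union of rectangles.\bigskip

Let us check that these conditions extend the classical notion. Recall that a Borel set is $\pot(\Gamma)$ if it is in $\Gamma$ for some product of finer zero-dimensional Polish topologies. The next proposition is the only result for which we rely on [L3].

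\begin{prop} Let $\Gamma$ be a non self-dual Wadge class of Borel sets, and let $A_0$, $A_1$ be disjoint analytic sets. Then $(A_0,A_1)$ is generically $\Gamma$-separable if and only if a $\pot(\Gamma)$ set separates $A_0$ from $A_1$.\end{prop}

\begin{pf} A continuous map into $X$ or $Y$ is Borel for any finer Polish topology, hence continuous for it on a dense $G_\delta$. This gives the implication from right to left.

For the converse we use two known results. By Van Wesep's theorem (see [CMM], where the Borel case is proved in ZF+DC), $\Gamma$ agrees on zero-dimensional Polish spaces with a class presented by some $(\Pw,D)$. Next, Theorem 1.8.(1) of [L3] applies to every tree on $2\times2$ whose levels are acyclic bipartite graphs, and so to $T$. It says that if a set $E\in\check\Gamma(\body)$ is not separable from $\body\setminus E$ by a $\pot(\Gamma)$ set, then $(E,\body\setminus E)$ reduces to every pair of disjoint analytic sets which is not separable in this way.

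Take $E:=\lambda^{-1}(\Pw\setminus D)$. Then $(E,\body\setminus E)$ is the test given by $(\Pw,D)$. By Lemma 2.1.(a), neither it nor any pair to which it reduces is generically $\Gamma$-separable. In particular it is not separable by a $\pot(\Gamma)$ set, and the quoted theorem concludes the proof.\end{pf}

Potential classes were introduced as invariants of Borel reducibility. In their extended form they are invariants of the cardinality of the quotient.

\begin{cor} Assume AD. Let $E$, $F$ be equivalence relations on $X$, $Y$, and suppose that there is an injection from $X/E$ into $Y/F$. If the test of $\Gamma$ reduces to $E$ and its complement, then it reduces to $F$ and its complement.\end{cor}

\begin{pf} Let $\theta$ be the injection. We assume that $F$ is generically in $\Gamma$, and show that $E$ is too. Let $u:X'\rightarrow X$ and $v:Y'\rightarrow X$ be continuous. By 1.2.(a) there are dense $G_\delta$ sets $G$, $H$ and continuous $u':G\rightarrow Y$, $v':H\rightarrow Y$ with $\theta([u(x)]_E)=[u'(x)]_F$ and $\theta([v(y)]_E)=[v'(y)]_F$. On $G\times H$ we have $(u\times v)^{-1}(E)=(u'\times v')^{-1}(F)$. It remains to apply the assumption to $u'$ and $v'$.\end{pf}

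Some determinacy is needed as soon as one leaves the Borel classes.

\begin{prop} (ZFC) The following are equivalent:\smallskip

\noindent (i) Every real has a sharp.\smallskip

\noindent (ii) For every analytic $A\subseteq2^\omega\times2^\omega$, either $A$ is generically in $\bP^1_1$, or the test of the Wadge class $\bP^1_1$ reduces to $A$ and its complement.\end{prop}

\begin{pf} The relation $P$ of the proof of 5.2 is here a Boolean combination of analytic sets. By Martin's theorem, (i) implies that games with such payoff sets are determined. So the proof of 3.4 gives (ii).

Assume (ii). Let $E\subseteq2^\omega$ be analytic and not Borel, and put $A:=\{(x,y)\mid x+y\in E\}$, with coordinatewise addition modulo 2. If $G$, $H$ are dense $G_\delta$ sets, then $G\cap(H+z)\not=\emptyset$ for all $z$. Thus
$$z\in E\Leftrightarrow\forall x\in G\cap(H+z)\ \ (x,x+z)\in A.$$
So $A\cap(G\times H)$ is not co-analytic, and the test reduces to $A$ and its complement. With Lemma 2.1.(b), this gives a continuous reduction of the complete analytic set $\omega^\omega\setminus B$ to $E$. Thus every analytic non-Borel set is complete, which implies (i) by [Ha].\end{pf}

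\section{$\!\!\!\!\!\!$ A global form for the Baire classes.}\indent

For the Baire classes, condition 5.2.(i) can be replaced with a construction of a separating set on the whole product.

\begin{defi} Let $\sigma$, $\tau$ be topologies on $X$, $Y$. We denote by $\bP_1(\sigma,\tau)$ the family of closed subsets of $(X,\sigma)\times(Y,\tau)$. For $1<\xi<\omega_1$, a set is in $\bP_\xi(\sigma,\tau)$ if its complement is the union of a well-orderable subfamily of $\bigcup_{1\leq\eta<\xi}\bP_\eta(\sigma,\tau)$.\end{defi}

\begin{thm} Assume (H). Let $1\leq\xi<\omega_1$, and let $A_0$, $A_1$ be any disjoint subsets of $X\times Y$. Then exactly one of the following holds:\smallskip

\noindent (a) There are finer topologies $\sigma$, $\tau$, with well-orderable bases, such that a $\bP_\xi(\sigma,\tau)$ set separates $A_0$ from $A_1$.\smallskip

\noindent (b) The test of the Wadge class $\bP^0_\xi$ reduces to $(A_0,A_1)$.\end{thm}

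\begin{pf} Assume (a). Given $u$ and $v$, take zero-dimensional sets $G$, $H$ as in Lemma 4.1. By 1.2.(c) and induction on $\eta$, the preimage in $G\times H$ of a $\bP_\eta(\sigma,\tau)$ set is $\bP^0_\eta$. So $(A_0,A_1)$ is generically $\bP^0_\xi$-separable, and (b) fails.\bigskip

Assume now that (b) fails. Let $P$ be the relation of the proof of 5.2, where $\Lambda=\omega^\omega$ and $B$ is $\bP^0_\xi$-complete. As in Remark 4.2, we view $X$ and $Y$ as subspaces of $2^\omega$. The relation $P^*$ is not refuted, so it is generically uniformizable. Let $S$ be a common $\infty$-Borel code for $A_0$ and $A_1$. It is enough to separate $A_0$ from $A_1$ by a $\bP_\xi(\sigma_S,\sigma_S)$ subset of $2^\omega\times2^\omega$.\bigskip

Fix a degree $d$. For $O\in\cO^2_d$ we define hulls $c_\eta(O)$, the complements being taken in $(2^\omega\cap M_d)^2$.\smallskip

- The set $c_1(O)$ is the complement of the union of the rectangles $V\times W$ disjoint from $O$, where $V,W\in\cO^1_d$.\smallskip

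- If $\eta>1$, the set $c_\eta(O)$ is the complement of the union of the sets $c_\theta(O')$ disjoint from $O$, where $1\leq\theta<\eta$ and $O'\in\cO^2_d$.\smallskip

\noindent This definition takes place in $M_d$, so $c_\eta(O)\in\cO^2_d$. Also $O\subseteq c_\eta(O)$.\bigskip

Let $\Omega_j$ be the Stone space of the countable algebra $\cO^j_d$, and $[O]$ the clopen set defined by $O$. The two projections induce a continuous map $\pi=(\pi_0,\pi_1):\Omega_2\rightarrow\Omega_1\times\Omega_1$ with $\pi^{-1}([V]\times[W])=[V\times W]$. The maps $\pi_\varepsilon$ are open, because the image of $[O]$ is the clopen set defined by the corresponding projection of $O$.\bigskip

\noindent{\bf First step.} \emph{If $E\subseteq\Omega_1\times\Omega_1$ is $\bP^0_\eta$ and $\pi^{-1}(E)$ is comeager in $[O]$, then it is comeager in $[c_\eta(O)]$.}\bigskip

We argue by induction on $\eta$. If $\eta=1$, the complement of $E$ is a union of rectangles $[V]\times[W]$. For each of them, the open set $[V\times W]\cap[O]$ is meager, hence empty. So $V\times W$ misses $O$, and therefore misses $c_1(O)$. Thus $[c_1(O)]\subseteq\pi^{-1}(E)$.

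If $\eta>1$, the complement of $E$ is a countable union of sets $E_n\in\bP^0_{\theta_n}$, with $\theta_n<\eta$. Suppose that the conclusion fails. Then there are $n$ and a nonempty $O'\subseteq c_\eta(O)$ in $\cO^2_d$ such that $\pi^{-1}(E_n)$ is comeager in $[O']$. By induction it is comeager in $[c_{\theta_n}(O')]$. So $c_{\theta_n}(O')$ misses $O$, and therefore misses $c_\eta(O)$. This is absurd, since both $c_{\theta_n}(O')$ and $c_\eta(O)$ contain $O'$.\bigskip

\noindent{\bf Second step.} \emph{The set $c_\xi(A_0\cap M_d)$ is disjoint from $A_1$.}\bigskip

Let $u:\Omega_1\rightarrow2^\omega$ be the continuous map sending an ultrafilter to its limit. Apply the generic uniformizability of $P^*$ with $v:=u$, to get $G$, $H$ and $h$. The set $h^{-1}(B)$ is $\bP^0_\xi$ in $h^{-1}(\omega^\omega)$, so it is the trace of a $\bP^0_\xi$ subset $E$ of $\Omega_1\times\Omega_1$. On $G\times H$, the set $E$ separates $(u\times u)^{-1}(A_0)$ from $(u\times u)^{-1}(A_1)$.

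As the maps $\pi_\varepsilon$ are open, $\pi^{-1}(G\times H)$ is comeager in $\Omega_2$. By Fact 1.3, comeager many ultrafilters in $[A_i\cap M_d]$ have their limit in $A_i$, and this limit is their image under $(u\times u)\circ\pi$. So $\pi^{-1}(E)$ is comeager in $[A_0\cap M_d]$ and meager in $[A_1\cap M_d]$. The first step gives the result.\bigskip

We now let $d$ vary, and write $c^d_\eta$ for the hulls.\bigskip

\noindent{\bf Third step.} \emph{Every set of the form $L=\lim_dc^d_\eta(O_d)$, with $\eta<\omega_1$, is in $\bP_\eta(\sigma_S,\sigma_S)$.}\bigskip

We argue by induction on $\eta$. Let $z\notin L$. On a cone, $z$ is in $M_d$ and not in $c^d_\eta(O_d)$.

If $\eta=1$, take the least rectangle $V_d\times W_d$ containing $z$ and missing $O_d$. Then $\lim_dV_d\times\lim_dW_d$ is an open neighborhood of $z$ which misses $L$.

If $\eta>1$, countable completeness gives a fixed $\theta<\eta$ such that, on a cone, some set $c^d_\theta(O'_d)$ contains $z$ and misses $O_d$. Take the least such $O'_d$. Then $\lim_dc^d_\theta(O'_d)$ contains $z$, misses $L$, and is in $\bP_\theta(\sigma_S,\sigma_S)$ by induction. All these limits belong to the well-orderable family ${\cal B}^2_S$, so $L\in\bP_\eta(\sigma_S,\sigma_S)$.\bigskip

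Thus $\lim_dc^d_\xi(A_0\cap M_d)$ is in $\bP_\xi(\sigma_S,\sigma_S)$. It contains $A_0$, and it misses $A_1$ by the second step.\end{pf}

\begin{rems}\rm (a) The first level gives back the ${\mathbb G}_0$ dichotomy under (H). The closed sets are presented by $(\Pw,\{\emptyset\})$, whose test is $(\body\setminus\Delta(2^\omega),\Delta(2^\omega))$. Let $A_0$ be a graph on $X$ and $A_1:=\Delta(X)$. If 6.2.(a) holds with $\xi=1$, color $x$ with the least basic rectangle containing $(x,x)$ and missing $A_0$. This is a coloring by ordinals. Otherwise, by 5.2, this test reduces to $(A_0,A_1)$. Then $f=g$, and $f$ is a continuous homomorphism from $\body\setminus\Delta(2^\omega)$ into $A_0$. By $(*)$, this last relation contains all the pairs $(s0\gamma,s1\gamma)$, for a dense set of words $s$.\smallskip

\noindent (b) We do not know whether AD alone suffices for Theorems 4.3 and 6.2.\end{rems}

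\section{$\!\!\!\!\!\!$ References.}

\noindent [B]\ \ V. Brattka, {\it The discontinuity problem,} arXiv:2012.02143

\noindent [CK]\ \ A. E. Caicedo and R. Ketchersid, {\it A trichotomy theorem in natural models of ${\rm AD}^+$,} Contemp. Math. 533 (2011), 227-258

\noindent [CMM]\ \ R. Carroy, A. Medini and S. M\"uller, {\it Constructing Wadge classes,} Bull. Symb. Log. 28 (2022), arXiv:1907.07612

\noindent [CJ]\ \ W. Chan and S. Jackson, {\it $L({\mathbb R})$ with determinacy satisfies the Suslin hypothesis,} Adv. Math. 346 (2019), arXiv:1803.08201

\noindent [Ha]\ \ L. Harrington, {\it Analytic determinacy and $0^\#$,} J. Symbolic Logic 43 (1978), 685-693

\noindent [Hj]\ \ G. Hjorth, {\it A dichotomy for the definable universe,} J. Symbolic Logic 60 (1995), 1199-1207

\noindent [K]\ \ A. S. Kechris, {\it Classical descriptive set theory,} Springer-Verlag, 1995

\noindent [KST]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, {\it Borel chromatic numbers,} Adv. Math. 141 (1999), 1-44

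\noindent [L1]\ \ D. Lecomte, {\it Classes de Wadge potentielles et th\'eor\`emes d'uniformisation partielle,} Fund. Math. 143 (1993), 231-258

\noindent [L2]\ \ D. Lecomte, {\it How can we recognize potentially $\bP^0_\xi$ subsets of the plane?,} J. Math. Log. 9 (2009), arXiv:0905.4875

\noindent [L3]\ \ D. Lecomte, {\it Potential Wadge classes,} Mem. Amer. Math. Soc. 221 (2013); statements are numbered as in arXiv:1002.1455

\noindent [Lo]\ \ A. Louveau, {\it Ensembles analytiques et bor\'eliens dans les espaces produits,} Ast\'erisque 78 (1980)

\noindent [Mo]\ \ Y. N. Moschovakis, {\it Descriptive set theory,} North-Holland, 1980

\end{document}
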